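\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Scal}{\operatorname{Scal}}

\begin{document}

\title[Fractional Yamabe flow]{Convergence of the fractional Yamabe flow by a maximum principle for the smallest scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35K55; Secondary 35B40}

\begin{abstract}
An, Chan and Ho showed that the fractional Yamabe flow converges for arbitrary initial energy when the fractional mass is positive. Following Brendle, they establish a {\L}ojasiewicz inequality near every sum of bubbles. We give a shorter proof in which only one bubble appears. A maximum principle for the smallest scale of concentration bounds the conformal factor directly, because convexity gives a favorable sign to the rest of the solution.
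\end{abstract}

\maketitle

\section{Introduction}

Hamilton's Yamabe flow deforms a metric on a closed manifold, within its conformal class, towards constant scalar curvature. When the Yamabe constant is positive, the obstacle to convergence is the formation of bubbles in infinite time. Ye \cite{Ye} excluded bubbles on locally conformally flat manifolds by a reflection argument. Schwetlick and Struwe \cite{SS} treated energies that allow only one bubble, and Brendle \cite{B05,B07} treated arbitrary energies.

The conformal fractional Laplacians of Graham and Zworski \cite{GZ} give a nonlocal version of the flow. It was introduced on the sphere by Jin and Xiong \cite{JX}, and studied on other manifolds by Daskalopoulos, Sire and V\'azquez \cite{DSV}. Assuming positivity of the fractional mass, Chan, Sire and Sun \cite{CSS} proved convergence below an energy threshold, and An, Chan and Ho \cite{ACH} removed the threshold. Our purpose is to give a simpler proof of the latter result.

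The proof in \cite{ACH} follows Brendle's scheme. The solution is decomposed into a weak limit, finitely many bubbles and a remainder. One then needs coercivity for the remainder, estimates for all interactions, and a finite dimensional reduction of the weak limit in the presence of bubbles. In the nonlocal setting one also needs the sharp estimates of Mayer and Ndiaye \cite{MN} for glued bubbles, and a barrier argument in the extension. Recent versions of the scheme for local equations \cite{CM,JXZ} keep the decomposition and the interaction estimates. We use none of these ingredients.

\medskip

Let $(X^{n+1},g_+)$ be a smoothly conformally compact Poincar\'e--Einstein manifold with conformal infinity $(M^n,[g_0])$, where $\mu_{g_0}(M)=1$. Fix $\gamma\in(0,1)$ and put
\[
a=n-2\gamma,\qquad p=\frac{n+2\gamma}{n-2\gamma}.
\]
For $g=u^{4/a}g_0$, the conformal fractional Laplacian obeys $P_\gamma^g\phi=u^{-p}P_\gamma^{g_0}(u\phi)$. We write $P=P_\gamma^{g_0}$. The fractional curvature of $g$ is $R=u^{-p}Pu$, and the fractional Yamabe constant is
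\[
Y_\gamma(M,[g_0])=\inf\Big\{\int_M\phi P\phi\,d\mu_{g_0}:\ \int_M|\phi|^{p+1}d\mu_{g_0}=1\Big\}.
\]
The \emph{fractional Yamabe flow} is
\begin{equation}\label{flow}
\partial_tu=(s-R)u,\qquad u(0)\equiv1,\qquad s=\int_MR\,d\mu_g .
\end{equation}

The mass is defined in conformal normal coordinates, as in \cite[Appendix B]{ACH}. The construction in \cite[Section 5]{LP} gives metrics $g_x=\lambda_x^2g_0$, depending smoothly on $x\in M$, such that
\begin{equation}\label{cnc}
\lambda_x(x)=1,\qquad d\lambda_x(x)=0,\qquad \det g_x=1+O(|\xi|^{n+5})
\end{equation}
in $g_x$-normal coordinates $\xi$ at $x$. Let $y$ be the geodesic defining function of $g_x$, and let $z=(\xi,y)$. Suppose that $Y_\gamma(M,[g_0])>0$ and $\lambda_1(-\Delta_{g_+})>\frac{n^2}4-\gamma^2$. Then $P_\gamma^{g_x}$ has a positive Green's function with pole $x$, with a natural extension $\Gamma_x$ to $\overline X\setminus\{x\}$; see \cite[Proposition 1.5]{KMW}. Let $c_{n,\gamma}|\xi|^{-a}$ be the fundamental solution of $(-\Delta_{\R^n})^\gamma$.

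\begin{conjecture}[Positive Mass Conjecture]
For each $x\in M$,
\begin{equation}\label{PM}
\Gamma_x(z)=c_{n,\gamma}|z|^{-a}+A_0(x)+O\big(|z|^{\min\{1,2\gamma\}}\big)\quad\text{as }z\to0,
\end{equation}
and $A_0(x)>0$ except when $X$ is conformally the unit ball.
\end{conjecture}

We prove the main theorem of \cite{ACH}:

\begin{theorem}\label{main}
Let $n\ge2$ and $\gamma\in(0,1)$. Suppose that $Y_\gamma(M,[g_0])>0$, that $\lambda_1(-\Delta_{g_+})>\frac{n^2}4-\gamma^2$, and that \eqref{PM} holds with $A_0(x)>0$ for every $x\in M$. Then the flow \eqref{flow} converges. More precisely, $u(t)$ tends, uniformly and in $H^\gamma(M)$, to a smooth positive function $u_\infty$, and $u_\infty^{4/a}g_0$ has constant fractional curvature.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The hypotheses of \cite{ACH} imply ours. Their condition $H=0$ is automatic for Poincar\'e--Einstein metrics. We need no gradient bound on the remainder in \eqref{PM} and no uniformity in $x$. We assume neither local conformal flatness nor a sign for the initial curvature.
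\item We do not revisit existence. As in \cite{ACH}, the flow is the positive global solution of \cite{DSV,CSS}, and as in \cite{CSS} it is treated as smooth. Smoothness serves only to justify \eqref{diss} and Lemma \ref{curv}, two facts which \cite{ACH} takes from \cite{CSS}.
\end{enumerate}
\end{remark}

Here is the idea. For a bubble $U_{x,\eps}$ with center $x$ and scale $\eps$, consider
\[
\Psi(x,\eps,t)=\eps\,\partial_\eps\int_Mu(t)^pU_{x,\eps}\,d\mu_{g_0}.
\]
If $u(t)$ is large somewhere, its most concentrated bubble $U$ is found at the smallest scale where $\Psi$ vanishes. Write $u=\kappa U(1+v)$ with a suitable constant $\kappa$. The other bubbles and the weak limit are all contained in $v$. Up to small errors, they enter $\partial_t\Psi$ only through
\[
(1+v)^p-1-pv\ge0,
\]
integrated against a weight that is positive outside the core of $U$. So they push $U$ to spread out, and we never have to describe them. The mass pushes in the same direction. What remains is bounded by $\int_M(R-s)^2d\mu_g$, which is integrable in time. Hence the smallest scale cannot tend to zero.

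Some of these ideas have precedents. Tracking the parameters of bubbles along a flow goes back to Bahri \cite{Bahri}; see also \cite{SS}. The closest work is that of Mayer \cite{Mayer} on the prescribed scalar curvature flow in dimensions $3$ to $5$. He also excludes blow-up by almost monotone functions of the scales and the square integrability of the gradient, but he starts from the full decomposition and derives equations for all its parameters. The condition $\Psi>0$ is an integrated form of the comparison in the method of moving spheres \cite{Li}. Our contribution is to combine a maximum principle for $\Psi$ with the convexity above, so that no decomposition is needed.

\subsection*{Notations}
The positive constants $c$ and $C$ never depend on $x$, $\eps$, $t$ or the index $\nu$ of a sequence. A bar marks the Euclidean model of an object on $M$.

\begin{center}
\begin{tabular}{p{2.4cm}p{12cm}}
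$b$ & A fixed number with $a/2<b<\min\{a,n/2\}$\\
$q$ & A fixed number with $\max\{2,\frac n{2\gamma}\}<q<\frac n{2\gamma}+1$\\
$F$ & $\big(\int_M(R-s)^2d\mu_g\big)^{1/2}$\\
$G$ & The inverse of $P$, and its kernel on $M\times M$\\
$\mathcal I$ & Convolution with $c_{n,\gamma}|\xi|^{-a}$ on $\R^n$\\
$B$ & The ball $\{|\xi|<\delta\}$ in the coordinates \eqref{cnc}, with $\delta$ small and fixed\\
$U,\ m,\ K,\ h_j$ & The test bubble and its associated objects, see \eqref{bubble} and \eqref{objects}
\end{tabular}
\end{center}

\section{Preliminaries}

In this section we recall the properties of $P_\gamma^g$ and of the flow that we need, and we reduce Theorem \ref{main} to an upper bound for $u$.

The operator $P$ is a self-adjoint classical pseudodifferential operator with the principal symbol of $(-\Delta_{g_0})^\gamma$; see \cite{JS,GZ}. It is positive definite because $Y_\gamma(M,[g_0])>0$. The kernel $G$ is symmetric, smooth and positive off the diagonal, and asymptotic to $c_{n,\gamma}d_{g_0}^{-a}$ at the diagonal. Since $q>\frac n{2\gamma}$, the operator $G:L^q(M)\to C(M)$ is compact.

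By \cite[Theorem 4.7]{CG}, for each $g\in[g_0]$ the operator $\mathcal L=P_\gamma^g-R$ is the Dirichlet-to-Neumann map of a weighted Dirichlet integral on $X$, with no zeroth order term. Consequently $\mathcal L1=0$, and $\mathcal L\phi\le0$ at a minimum point of $\phi$. We also have the Stroock--Varopoulos inequality
\begin{equation}\label{SV}
\int_M|\phi|^{r-2}\phi\,\mathcal L\phi\,d\mu_g\ge\frac{4(r-1)}{r^2}\int_M|\phi|^{r/2}\mathcal L|\phi|^{r/2}\,d\mu_g\ge0
\end{equation}
for $r\ge2$, and for $r>1$ if $\phi>0$.

The flow preserves $\mu_g(M)=\int_Mu^{p+1}d\mu_{g_0}=1$. Differentiating $R=u^{-p}Pu$ gives
\begin{equation}\label{diss}
\partial_tR=-\mathcal LR+(p-1)R(R-s),\qquad s'=-2F^2 .
\end{equation}
Thus $s$ decreases to a limit $s_\infty\ge Y_\gamma(M,[g_0])>0$.

The next lemma is \cite[Lemma 3.2]{CSS}, where it is proved for positive initial curvature. We include the argument, which goes back to \cite{SS,B05}, to cover any sign.

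\begin{lem}\label{curv}
We have $F_q:=\int_M|R-s|^qd\mu_g\to0$ as $t\to\infty$.
\end{lem}

\begin{proof}
All integrals and norms here refer to $\mu_g$. By \eqref{diss}, $\partial_tR>0$ at a negative minimum of $R$. So $R+k\ge1$ for some constant $k\geq 0$. Put $q_0=\frac n{2\gamma}=\frac{p+1}{p-1}$ and $r=q-1\in(1,q_0)$. Then \eqref{SV} gives
\[
\frac d{dt}\int(R+k)^r\le-(p-1)\int\big[(q_0-r)(R+k)^r+rk(R+k)^{r-1}\big](R-s)\le-cF_q .
\]
In the last step we used $\int(R-s)=0$ to subtract from the bracket its value at $R=s$. Hence $F_q\in L^1(0,\infty)$.

Let $\phi=|R-s|^{q/2}$. From \eqref{SV}, \eqref{diss} and $\int\phi\mathcal L\phi\ge Y_\gamma\|\phi\|_{p+1}^2-\int R\phi^2$ we get
\[
F_q'\le-c\|\phi\|_{p+1}^2+CF_q+C\int|R-s|^{q+1}.
\]
By H\"older's inequality, the last integral is at most $F_q^{(1+q-q_0)/q}\|\phi\|_{p+1}^{2q_0/q}$. Young's inequality then gives $F_q'\le CF_q+CF_q^{1+1/(q-q_0)}$. So $\min\{F_q,1\}$ is integrable and its derivative is bounded above. It therefore tends to zero.
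\end{proof}

The heart of the paper is the following bound.

\begin{prop}\label{bounded}
The function $u$ is bounded on $M\times[0,\infty)$.
\end{prop}

Given this, convergence follows from Simon's argument \cite{Simon} in its usual compact setting.

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{bounded} and Lemma \ref{curv}, $Pu-s_\infty u^p\to0$ in $L^q(M)$. Hence the orbit is precompact in $\mathcal X=C(M)\cap H^\gamma(M)$. Each limit point $u_*$ as $t\to\infty$ has unit volume and solves $u_*=s_\infty G(u_*^p)$, so it is positive and smooth. In particular $u\ge c$.

Give $H^\gamma$ the norm $\|\phi\|^2=\int\phi P\phi\,d\mu_{g_0}$. The functional
\[
\mathcal J(w)=\frac12\|w\|^2-\frac{s_\infty}{p+1}\int_Mw^{p+1}d\mu_{g_0}
\]
and its gradient $T(w)=w-s_\infty G(w^p)$ are analytic near $u_*$ in $\mathcal X$. The operator $T'(u_*)$ is self-adjoint on $H^\gamma$, and is a compact perturbation of the identity on both $H^\gamma$ and $\mathcal X$. Let $\Pi$ be the orthogonal projection onto its kernel, a finite dimensional space of smooth functions. Then $S(w)=T(w)+\Pi(w-u_*)$ has an analytic local inverse in $\mathcal X$. On a small ball of $\mathcal X$ about $u_*$, it is also bi-Lipschitz for $\|\cdot\|$.

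For $w$ near $u_*$ put $\hat w=S^{-1}(\Pi(w-u_*))$. Then $\|w-\hat w\|\le C\|T(w)\|$, and hence
\[
\|T(\hat w)\|\le C\|T(w)\|,\qquad|\mathcal J(w)-\mathcal J(\hat w)|\le C\|T(w)\|^2 .
\]
Apply the {\L}ojasiewicz gradient inequality to the analytic function $\mathcal J\circ S^{-1}$ on $\ker T'(u_*)$. With the last two bounds, it gives $\vartheta\in(0,\frac12]$ such that $|\mathcal J(w)-\mathcal J(u_*)|^{1-\vartheta}\le C\|T(w)\|$ near $u_*$.

Along the flow, $\mathcal J(u)-\mathcal J(u_*)=\frac12(s-s_\infty)$ and $\|T(u)\|\le C(F+s-s_\infty)$. Finitely many of these neighborhoods cover the set of limit points. With the smallest of their exponents, we obtain $(s-s_\infty)^{1-\vartheta}\le CF$ for large $t$. By \eqref{diss}, $-\frac d{dt}(s-s_\infty)^\vartheta\ge cF$ as long as $s>s_\infty$, and $F=0$ afterwards. Therefore
\[
\int_0^\infty\|\partial_tu\|_{L^2(M)}\,dt\le C\int_0^\infty F\,dt<\infty,
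\]
and the limit point is unique.
\end{proof}

It remains to prove Proposition \ref{bounded}.

\section{Blow-up analysis}

Let $\rho_x$ be a function on $M$ that equals $d_{g_x}(x,\cdot)$ in a uniform neighborhood of $x$ and is positive elsewhere, with $\rho_x^2$ smooth in both variables. For $0<\eps\le1$ define
\begin{equation}\label{bubble}
U=U_{x,\eps}=\Big(\frac{\eps\lambda_x}{\eps^2+\rho_x^2}\Big)^{a/2}\ \text{ on }M,\qquad
\bar U=\Big(\frac{\eps}{\eps^2+|\xi|^2}\Big)^{a/2}\ \text{ on }\R^n .
\end{equation}
There is a constant $\Lambda=\Lambda(n,\gamma)>0$ with $\bar U=\Lambda\,\mathcal I(\bar U^p)$. Put $\kappa_\infty=(\Lambda/s_\infty)^{1/(p-1)}$, and recall that
\[
\Psi(x,\eps,t)=\int_Mu(t)^p\,\eps\partial_\eps U_{x,\eps}\,d\mu_{g_0}.
\]
We only blow up at scales where the rescaled solution is bounded.

\begin{lem}\label{blowup}
Let $t_\nu\to\infty$, $\eps_\nu\to0$ and $x_\nu\in M$ satisfy
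\[
c\le\eps_\nu^{a/2}u(x_\nu,t_\nu)\le\eps_\nu^{a/2}\max_Mu(t_\nu)\le C .
\]
In the coordinates at $x_\nu$, set $V_\nu(\xi)=\eps_\nu^{a/2}u(\eps_\nu\xi,t_\nu)$. Along a subsequence, the following hold.

(i) For some $\xi_0\in\R^n$ and $\theta>0$, locally uniformly,
\[
V_\nu\to V=\kappa_\infty\Big(\frac\theta{\theta^2+|\xi-\xi_0|^2}\Big)^{a/2}.
\]

(ii) $\Psi(x_\nu,\eps_\nu,t_\nu)$ tends to a number with the sign of $\theta^2+|\xi_0|^2-1$.

(iii) If $(\xi_0,\theta)=(0,1)$, then $\eps_\nu\partial_\eps\Psi(x_\nu,\eps_\nu,t_\nu)$ tends to a negative number.
\end{lem}

\begin{proof}
Fix $L\geq1$ and split the integral $u=G(Ru^p)$ at $\rho_{x_\nu}=L\eps_\nu$. Since $Ru^p$ is bounded in $L^{(p+1)/p}(M)$, H\"older's inequality shows that the outer part contributes $O(L^{-a/2})$ to $V_\nu$ on $\{|\xi|\le L/2\}$. Since $V_\nu\le C$ and $pq\ge p+1$, Lemma \ref{curv} gives $(R-s_\infty)V_\nu^p\to0$ in $L^q(\{|\xi|<L\})$. Hence
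\[
V_\nu=s_\infty\mathcal I\big(V_\nu^p1_{\{|\xi|<L\}}\big)+o(1)+O(L^{-a/2})\quad\text{uniformly on }\{|\xi|\le L/2\}.
\]
For each $L$ the first term on the right is equicontinuous. So a subsequence converges locally uniformly to a positive solution $V\in L^{p+1}(\R^n)$ of $V=s_\infty\mathcal I(V^p)$. By the classification theorem of \cite{CLO,Li}, all such solutions have the form in (i).

We have $|(\eps\partial_\eps)^kU|\le CU$ for $k=1,2$. By H\"older's inequality, the region $\rho_{x_\nu}>L\eps_\nu$ contributes $O(L^{-a/2})$ to $\Psi$ and to $\eps\partial_\eps\Psi$. Their limits are therefore $\int V^p(\eps\partial_\eps)^k\bar U\,d\xi$ at $\eps=1$, with $k=1$ and $k=2$.

At $\eps=1$, the function $\partial_\eps\bar U=\frac a2\frac{|\xi|^2-1}{|\xi|^2+1}\bar U$ is odd under the Kelvin transform $V^*(\xi)=|\xi|^{-a}V(\xi/|\xi|^2)$. So the first limit equals $\int_{|\xi|>1}(V^p-(V^*)^p)\,\partial_\eps\bar U\,d\xi$. Now (ii) follows from the identity
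\[
(V^*/\kappa_\infty)^{-2/a}-(V/\kappa_\infty)^{-2/a}=\theta^{-1}(\theta^2+|\xi_0|^2-1)(|\xi|^2-1).
\]
For (iii), differentiate the constant $\int\bar U^{p+1}$ twice to get $\int\bar U^p(\eps\partial_\eps)^2\bar U=-p\int\bar U^{p-1}(\eps\partial_\eps\bar U)^2<0$.
\end{proof}

We shall work in the metric $U^{4/a}g_0$, which is close to a round sphere. Define
\begin{equation}\label{objects}
\begin{gathered}
dm=U^{p+1}d\mu_{g_0},\qquad K\phi=\Lambda U^{-1}G(U^p\phi),\\
h_0=\frac{\eps\partial_\eps U}U=\frac a2\,\frac{\rho_x^2-\eps^2}{\rho_x^2+\eps^2},\qquad
h_j=\frac{\eps^2\partial_{x_j}\partial_\eps U}U\quad(1\le j\le n).
\end{gathered}
\end{equation}
Here $\partial_{x_j}$ moves the center in the $j$-th coordinate direction. The operator $K$ is symmetric with respect to $m$ and has a positive kernel.

The same formulas with $\bar U$ and $\mathcal I$ define $\bar m$, $\bar K$ and $\bar h_j$ on $\R^n$. Identify $\R^n\cup\{\infty\}$ with $\mathbb S^n$ through
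\[
Z_0=\frac{|\xi|^2-\eps^2}{|\xi|^2+\eps^2},\qquad Z_j=\frac{2\eps\xi_j}{|\xi|^2+\eps^2}.
\]
Then none of these objects depends on $\eps$. The measure $\bar m$ is a multiple of the round measure, $\bar K$ has kernel $c|Z-Z'|^{-a}$, and
\begin{equation}\label{hbar}
\bar h_0=\frac a2Z_0,\qquad\bar h_j=-\frac a2Z_j+\frac{a(a+2)}4Z_0Z_j .
\end{equation}
On spherical harmonics of degree $k$, the operator $\bar K$ is multiplication by $\prod_{i=0}^{k-1}\frac{2i+n-2\gamma}{2i+n+2\gamma}$. This is the Funk--Hecke computation behind the nondegeneracy of the bubble \cite{DdPS}. In particular $\bar K1=1$, and the kernel of $1-p\bar K$ is spanned by $Z_0,\dots,Z_n$.

\begin{lem}\label{sphere}
Every $\psi\in L^\infty(\R^n)$ can be written as $\psi=\bar\phi-p\bar K\bar\phi+\sum_{j=0}^nc_j\bar h_j$, where
\[
\|\bar\phi\|_\infty\le C\|\psi\|_\infty,\qquad\|\bar\phi\|_{L^2(\bar m)}+\sum_j|c_j|\le C\|\psi\|_{L^2(\bar m)}.
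\]
\end{lem}

\begin{proof}
For $j\geq1$, the product $Z_0Z_j$ is a harmonic of degree two. By \eqref{hbar}, we can choose the $c_j$ so that $\psi'=\psi-\sum c_j\bar h_j$ is orthogonal to $Z_0,\dots,Z_n$. We then solve $\bar\phi-p\bar K\bar\phi=\psi'$ in $L^2(\bar m)$ by spherical harmonics. The uniform bound follows from $\bar\phi=\sum_{i<k}(p\bar K)^i\psi'+(p\bar K)^k\bar\phi$, because $\bar K^k$ maps $L^2$ to $L^\infty$ for large $k$.
\end{proof}

The geometry of $M$ enters only through the following estimates for a single test bubble. They do not involve the flow, and are proved in Appendix \ref{appB}. Put $\omega=(\eps+\rho_x)^b$. Note that $\omega\le C$ on $M$, that $\omega\ge c$ outside $B$, and that $\|\omega\|_{L^2(m)}\le C\eps^b$ because $2b<n$.

\begin{prop}\label{test}
The following hold for all $x\in M$ and all small $\eps$.

(i) If $\phi$ on $M$ and $\bar\phi$ on $\R^n$ are bounded by $1$ and agree on $B$, then $|K\phi-1_B\bar K\bar\phi|\le C\omega$ on $M$. In particular,
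\[
|K1-1|+|pKh_0-h_0|\le C\omega .
\]

(ii) $Kh_0\ge c$ on $\{\rho_x\ge2\eps\}$.

(iii) $\int_Mh_0(K1-1)\,dm\ge c\,\eps^a$.

(iv) For $0\le j\le n$, we have $|h_j|\le C$ on $M$, $|h_j-\bar h_j|\le C\eps$ on $B$, and $|\int_Mh_j\,dm|\le C\eps^b$.
\end{prop}

By (i), $K1\le C$. So $K$ is uniformly bounded on $L^\infty$ and, by Schur's test, on $L^2(m)$. The sign of the mass is used only in (iii).

\section{The motion of one bubble}

We now show that a bubble of $u$ can shrink only at a rate controlled by $F^2$. Nothing is assumed about $u$ away from that bubble.

\begin{prop}\label{key}
Let $t_\nu\to\infty$, $\eps_\nu\to0$ and $x_\nu\in M$. Suppose that

(a) $u(t_\nu)/U_{x_\nu,\eps_\nu}\to\kappa_\infty$ uniformly on $\{\rho_{x_\nu}\le L\eps_\nu\}$, for every $L$;

(b) $\Psi=0$ and $\nabla_x\Psi=0$ at $(x_\nu,\eps_\nu,t_\nu)$.

\noindent Then, for large $\nu$,
\[
\partial_t\Psi(x_\nu,\eps_\nu,t_\nu)\ge c\,\eps_\nu^a-CF(t_\nu)^2 .
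\]
\end{prop}

\begin{proof}
We drop the index $\nu$. All integrals and norms refer to $m$. Let $\kappa=(\Lambda/s)^{1/(p-1)}$, and define $v>-1$, $N$, $f$ and $\tau>0$ by
\[
u=\kappa U(1+v),\quad N=(1+v)^p-1-pv,\quad f=\Big(\frac Rs-1\Big)(1+v)^p,\quad\tau^2=\eps^a+\int N .
\]
By \eqref{flow},
\begin{equation}\label{Psit}
\partial_t\Psi=-ps\kappa^p\int fh_0 .
\end{equation}
The equation $u=G(Ru^p)$ reads $1+v=K(1+pv+N+f)$. Testing it with a bounded function $\phi$ gives
\begin{equation}\label{id}
\int v(\phi-pK\phi)=\int\phi(K1-1)+\int NK\phi+\int fK\phi .
\end{equation}
We shall use this identity twice.

\smallskip
\emph{Step 1: elementary bounds.} By strict convexity, $N$ is comparable to $v^2$ on each bounded range of $v$, and to $v^p$ for $v\ge1$. By (a), $v\to0$ in $m$-measure. Since $d\mu_g=\kappa^{p+1}(1+v)^{p+1}dm$ has mass one, $N$ is bounded in $L^{(p+1)/p}$. Hence $\tau\to0$.

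For each $\alpha>0$ we have $|v|\omega\le\alpha N+C_\alpha\omega^2$. For large $v$ this holds because $p>1$, and for bounded $v$ it is Young's inequality. Since $2b>a$, we obtain
\begin{equation}\label{small}
\|\omega\|_2\le C\eps^b=o(\tau),\qquad\int|v|\omega=o(\tau^2),\qquad\int|v|\le C\tau .
\end{equation}
The Cauchy--Schwarz inequality and $(1+v)^{p-1}\le C(1+N)$ give
\begin{equation}\label{f}
\Big|\int f\phi\Big|\le CF\Big(\int(1+v)^{p-1}\phi^2\Big)^{1/2}\le CF\big(\|\phi\|_2+\tau\|\phi\|_\infty\big).
\end{equation}
Finally, (b) says that $\int(1+v)^ph_j=0$ for $0\le j\le n$. By Proposition \ref{test}(iv),
\begin{equation}\label{orth}
p\int vh_j=-\int h_j-\int Nh_j=o(\tau).
\end{equation}

\smallskip
\emph{Step 2: the core.} Let $\Omega=\{\rho_x<2\eps\}$. We claim that
\begin{equation}\label{core}
\int_\Omega N\le o(\tau^2)+CF\tau .
\end{equation}
The function $\psi=v1_\Omega$ satisfies $\|\psi\|_\infty=o(1)$ and $\|\psi\|_2\le C\tau$. Regard it as a function on $\R^n$, apply Lemma \ref{sphere}, and put $\phi=1_B\bar\phi$. Then
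\[
\|\phi\|_\infty=o(1),\qquad\|\phi\|_2+\sum_j|c_j|\le C\tau .
\]
By Proposition \ref{test}(i) and (iv),
\[
\psi=\phi-pK\phi+\sum_jc_jh_j+O(\omega+\eps\tau)\quad\text{on }M .
\]
Multiply by $v$ and integrate. Using \eqref{id}, \eqref{small} and \eqref{orth}, we find
\[
\int_\Omega v^2=\int\phi(K1-1)+\int NK\phi+\int fK\phi+o(\tau^2).
\]
The first term on the right is at most $C\|\phi\|_2\|\omega\|_2=o(\tau^2)$. The second is at most $C\|\phi\|_\infty\tau^2=o(\tau^2)$. The third is at most $CF\tau$, by \eqref{f}. Since $N\le Cv^2$ on $\Omega$, the claim follows.

\smallskip
\emph{Step 3: the sign.} Take $\phi=h_0$ in \eqref{id}:
\[
-\int fKh_0=\int h_0(K1-1)+\int NKh_0-\int v(h_0-pKh_0).
\]
The first term on the right is at least $c\eps^a$, by Proposition \ref{test}(iii). Since $N\ge0$, the second is at least $c\int N-C\int_\Omega N$, by Proposition \ref{test}(ii). The third is $o(\tau^2)$, by Proposition \ref{test}(i) and \eqref{small}. Together with \eqref{core}, this gives
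\[
-\int fKh_0\ge c\tau^2-CF\tau
\]
for large $\nu$. Also $|\int f(h_0-pKh_0)|\le CF\tau$ by \eqref{f}. So \eqref{Psit} yields
\[
\partial_t\Psi\ge c\tau^2-CF\tau\ge\frac c2\tau^2-CF^2 .
\]
As $\tau^2\ge\eps^a$, the proposition follows.
\end{proof}

\section{Proof of Proposition \ref{bounded}}

Suppose that $u$ is unbounded. Define $\ell(t)$ by $\max_Mu(t)=\kappa_\infty\ell(t)^{-a/2}$, and let
\[
\Sigma=\big\{(x,\eps,t)\in M\times(0,1]\times[0,\infty):\ \Psi(x,\eps,t)\le0,\ \ \eps^{a/2}u(x,t)\ge\kappa_\infty/2\big\}.
\]
Consider any times $t_\nu$ with $\ell(t_\nu)\to0$, so that $t_\nu\to\infty$. Let $x_\nu'$ be a maximum point of $u(t_\nu)$, and fix $k>1$. Then
\begin{equation}\label{inSigma}
(x_\nu',k\ell(t_\nu),t_\nu)\in\Sigma\quad\text{for large }\nu .
\end{equation}
Indeed, every blow-up limit at these centers and scales attains its maximum $\kappa_\infty k^{a/2}$ at the origin. So $\xi_0=0$ and $\theta=1/k$, and Lemma \ref{blowup}(ii) gives $\Psi<0$. In particular, $\inf_\Sigma\eps=0$.

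Each set $\Sigma\cap\{t\le T\}$ is compact. For $\nu\in\mathbb N$, let $(x_\nu,\eps_\nu,t_\nu)$ minimize
\[
\eps\,e^{-\nu s(t)}\quad\text{over }\Sigma\cap\{t\le T_\nu\}.
\]
Since $s$ is bounded and $\inf_\Sigma\eps=0$, we can take $T_\nu$ so large that $\eps_\nu<1/\nu$. Then $u(x_\nu,t_\nu)\to\infty$, so $\ell(t_\nu)\to0$ and $t_\nu\to\infty$. Minimality and \eqref{inSigma} give $\limsup\eps_\nu/\ell(t_\nu)\le1$.

Lemma \ref{blowup} therefore applies to $(x_\nu,\eps_\nu,t_\nu)$, and we pass to its subsequence. The limit satisfies $V\le\kappa_\infty$, that is, $\theta\ge1$. On the other hand, $\Psi\le0$ forces $\theta^2+|\xi_0|^2\le1$. Hence $(\xi_0,\theta)=(0,1)$, which is condition (a) of Proposition \ref{key}.

It follows that $\eps^{a/2}u(x,t)>\kappa_\infty/2$ near $(x_\nu,\eps_\nu,t_\nu)$ when $\nu$ is large. By minimality, $\Psi>0$ at all nearby points with $t\le t_\nu$ and $\eps<\eps_\nu e^{\nu(s(t)-s(t_\nu))}$. Thus the function
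\[
(x,t)\longmapsto\Psi\big(x,\eps_\nu e^{\nu(s(t)-s(t_\nu))},t\big)
\]
is nonnegative near $(x_\nu,t_\nu)$ for $t\le t_\nu$, and it vanishes at $(x_\nu,t_\nu)$. Its gradient in $x$ is zero there, which gives condition (b). Its time derivative there is nonpositive. By \eqref{diss} and Lemma \ref{blowup}(iii), this means that
\[
\partial_t\Psi\le2\nu F^2\,\eps_\nu\partial_\eps\Psi\le-c\,\nu F^2\quad\text{at }(x_\nu,\eps_\nu,t_\nu).
\]
But Proposition \ref{key} gives $\partial_t\Psi>-CF^2$ at the same point. This is a contradiction for large $\nu$, and Proposition \ref{bounded} is proved.\qed

\appendix

\section{Auxiliary estimates on the Green's function}\label{appA}

The hypothesis \eqref{PM} places the pole at the center of the coordinates. Here we deduce an expansion in which both points vary. Recall from \cite[Theorem 5.1]{LP} and its proof that \eqref{cnc} implies $\operatorname{Ric}_{g_x}(x)=0$ and $|\Delta\Scal_{g_x}(x)|=\frac16|W(x)|^2$, where $W$ is the Weyl tensor.

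\begin{lem}\label{flat}
If $n\ge5$, then \eqref{PM} implies that $M$ is locally conformally flat.
\end{lem}

\begin{proof}
Fix $x$, write $g_+=y^{-2}(dy^2+g_{x,y})$, and let $J=\partial_y\log\sqrt{\det g_{x,y}}$. The Einstein equation gives $J=-\frac{\Scal_{g_x}}{2(n-1)}\,y+O(y^2)$; see \cite{Graham}. The extension equation \cite[Proposition 1.5 and Section 2.1]{KMW} is $D\Gamma_x=0$, where
\[
D=\Delta_{g_{x,y}}+\partial_y^2+\Big(\frac{1-2\gamma}y+J\Big)\partial_y+\frac a2\,\frac Jy .
\]
We have $D|z|^{-a}=|z|^{-a-4}Q(z)$ with $Q$ smooth up to $y=0$. The Euclidean version of $D$ annihilates $|z|^{-a}$. The Laplacian of a radial function in normal coordinates depends only on $\det g_x$. Therefore
\begin{equation}\label{Q}
Q(\xi,0)=-\frac a{4(n-1)}\Scal_{g_x}(\xi)\,|\xi|^4+O(|\xi|^{n+7}).
\end{equation}
Let $\phi\in C_c^\infty(\{y>0\})$. Insert \eqref{PM} into $D\Gamma_x=0$, test with $\phi(\cdot/r)$, and integrate the remainder by parts. As $r\to0$, we get
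\[
\int|z|^{-a-4}Q(rz)\phi(z)\,dz=O\big(r^{a+2+\min\{1,2\gamma\}}\big)=o(r^6),
\]
because $a+\min\{1,2\gamma\}>n-1\ge4$. Since $\phi$ is arbitrary, the Taylor polynomial of $Q$ of degree six vanishes. By \eqref{Q}, $\Scal_{g_x}=O(|\xi|^3)$. So $W(x)=0$ for every $x$.
\end{proof}

For $n\ge5$ we may thus choose $g_x$ flat in a uniform neighborhood of $x$, and \eqref{bubble} is understood with this choice. The conditions \eqref{cnc} determine the jet of $\lambda_x$ at $x$ through order $n+4$ \cite[Section 5]{LP}. So this choice preserves \eqref{PM} on $\{y=0\}$, which is all we use from now on.

We identify points near $x$ with their coordinates. The Green's function of $P_\gamma^{g_x}$ is $G_x(\xi,\eta)=(\lambda_x(\xi)\lambda_x(\eta))^{-a/2}G(\xi,\eta)$. For $\xi,\eta\in B$, put
\[
E_x(\xi,\eta)=G_x(\xi,\eta)-c_{n,\gamma}|\xi-\eta|^{-a},\qquad r=|\xi|+|\eta| .
\]

\begin{lem}\label{green}
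We have $\inf_MA_0>0$. Moreover, uniformly in $x$,
\begin{gather}
|E_x(\xi,\eta)|\le Cr^b|\xi-\eta|^{-a},\label{E1}\\
\int_{\mathrm O(n)}E_x(O\xi,O\eta)\,dO=A_0(x)+o(r^a)\,|\xi-\eta|^{-a}\quad\text{as }r\to0,\label{E2}
\end{gather}
where $dO$ is the normalized Haar measure.
\end{lem}

\begin{proof}
Since $G$ is a classical pseudodifferential operator of order $-2\gamma$, its kernel has an expansion \cite[Chapter 7, Section 2]{Taylor}
\[
G_x(0,\xi)=\sum_{0\le j\le a}k_j\Big(x,\frac\xi{|\xi|}\Big)|\xi|^{j-a}+k(x)\log|\xi|+k_*(x,\xi),
\]
where all coefficients are continuous. Apply \eqref{PM} at each fixed $x$. It shows that $k_0=c_{n,\gamma}$, that $k_j=0$ for $0<j<a$, and that $k=0$. If $a$ is an integer, it also shows that $k_a$ does not depend on the direction. Set $\sigma(x,x')=\rho_x(x')^2/\lambda_x(x')$. Then $G-c_{n,\gamma}\sigma^{-a/2}$ extends continuously to $M\times M$, with value $A_0$ on the diagonal. Hence $\inf A_0>0$, and
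\begin{equation}\label{Gsigma}
G_x=c_{n,\gamma}\sigma_x^{-a/2}+A_0(x)+o(1),\qquad\sigma_x(\xi,\eta):=\lambda_x(\xi)\lambda_x(\eta)\sigma(\xi,\eta).
\end{equation}
Here the error is bounded and tends to zero uniformly as $r\to0$.

It remains to compare $\sigma_x$ with $|\xi-\eta|^2$. With $\chi=\lambda_\xi/\lambda_x$, we have
\[
g_\xi=\chi^2g_x,\qquad\sigma_x(\xi,\eta)=\frac{d_{g_\xi}(\xi,\eta)^2}{\chi(\xi)\chi(\eta)} .
\]
If $n\ge5$, both metrics are flat. By Liouville's theorem their coordinates differ by a M\"obius map with conformal factor $\chi$. So $\sigma_x=|\xi-\eta|^2$, and the lemma follows from \eqref{Gsigma}.

Let $n\le4$. For any smooth $\chi>0$, the functions $d_{\chi^2g}(\xi,\eta)^2$ and $\chi(\xi)\chi(\eta)d_g(\xi,\eta)^2$ are symmetric and have the same Hessian on the diagonal. So they differ by $O(|\xi-\eta|^4)$. Thus the smooth function $\sigma_x-d_{g_x}^2$ vanishes to fourth order on the diagonal. It also vanishes for $\xi=0$, so it is $O(|\xi||\xi-\eta|^4)$. The usual expansion of the distance in normal coordinates now gives
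\[
\sigma_x(\xi,\eta)=|\xi-\eta|^2-\tfrac13\operatorname{Rm}(\xi,\eta,\xi,\eta)+O(r^3|\xi-\eta|^2),
\]
where $\operatorname{Rm}$ is the curvature tensor of $g_x$ at $x$. Write $\sigma_x$ as a quadratic form in $\xi-\eta$ with smooth coefficients, and expand these one order further:
\begin{equation}\label{sigma}
\sigma_x=|\xi-\eta|^2\big(1+e_2+e_3+O(r^4)\big),\qquad|e_k|\le Cr^k .
\end{equation}
Here $e_2$ is the curvature term, whose average over $\mathrm O(n)$ is a multiple of $\Scal_{g_x}(x)=0$. The term $e_3$ is odd under $(\xi,\eta)\mapsto(-\xi,-\eta)$, so its average also vanishes. Hence $|\xi-\eta|^a\sigma_x^{-a/2}$ is $1+O(r^2)$, and its average is $1+O(r^4)$. Since $b<2$ and $a<4$, the lemma follows from \eqref{Gsigma}.
\end{proof}

\section{Proof of Proposition \ref{test}}\label{appB}

By conformal covariance, we may compute $m$ and $K$ with $g_x$, $G_x$ and $\lambda_x^{-a/2}U$ in place of $g_0$, $G$ and $U$. On $B$ we have $\lambda_x^{-a/2}U=\bar U$ and $h_0=\bar h_0$. Scaling and differentiation in $\eps$ give
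\begin{equation}\label{moments}
\int_{\R^n}\bar U^p\,d\xi=c_*\eps^{a/2},\qquad\int_{\R^n}\bar U^p\bar h_0\,d\xi=\frac a{2p}c_*\eps^{a/2},\qquad c_*>0 .
\end{equation}
Fix any $\delta_1>0$. On $\{\rho_x\ge\delta_1\}$, the function $U$ is comparable to $\eps^{a/2}$, and $\eps^{-a/2}U^p=O(\eps^{2\gamma})$. So $\eps^{-a/2}U^p$ concentrates at $x$. Uniformly on this set, as $\eps\to0$,
\begin{equation}\label{far}
K1\le C(\delta_1),\qquad\eps^{-a/2}G(U^ph_0)=\frac a{2p}c_*G(\cdot,x)+o(1).
\end{equation}

\smallskip
(i) Outside $B$, the estimate follows from \eqref{far}. Let $\xi\in B$ and $d=\eps+|\xi|$. The integrals over $M\setminus B$ and $\R^n\setminus B$ contribute $O(\eps^{2\gamma}d^a)$ to $K\phi(\xi)$ and $\bar K\bar\phi(\xi)$. By \eqref{E1} and \eqref{cnc}, the integrals over $B$ differ by at most
\[
\frac C{\bar U(\xi)}\int_B\frac{(|\xi|+|\eta|)^b}{|\xi-\eta|^a}\,\bar U(\eta)^p\,d\eta .
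\]
The region $|\eta|\le2d$ contributes at most $Cd^b\bar K1=Cd^b$. The rest contributes at most $C\eps^{2\gamma}d^a\int_d^\infty r^{b-n-1}dr\le Cd^b$. This proves the first claim. The second follows from $\bar K1=1$ and $p\bar K\bar h_0=\bar h_0$.

\smallskip
(ii) We have $h_0\ge3a/10$ on $\{\rho_x\ge2\eps\}$. So (i) gives the claim on $\{2\eps\le\rho_x\le\delta_1\}$, for a small fixed $\delta_1$. On $\{\rho_x\ge\delta_1\}$, it follows from \eqref{far} and the positivity of $G$.

\smallskip
(iii) Subtract the identity $\int\bar h_0(\bar K1-1)\,d\bar m=0$. Both kernels are symmetric, and $K1,\bar K1\le C$. So the regions where a variable lies outside $B$ contribute at most $Cm(M\setminus B)+C\bar m(\R^n\setminus B)=O(\eps^n)$. By \eqref{cnc}, replacing $d\mu_{g_x}$ by $d\xi$ also costs $O(\eps^n)$. Thus
\[
\int_Mh_0(K1-1)\,dm=\Lambda\int_B\int_B(\bar U^p\bar h_0)(\xi)\,E_x(\xi,\eta)\,\bar U^p(\eta)\,d\xi\,d\eta+O(\eps^n).
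\]
Since $\bar U$ and $\bar h_0$ are radial, we may replace $E_x$ by its average \eqref{E2}. By \eqref{moments}, the constant term contributes
\[
\Big(\frac a{2p}\Lambda c_*^2A_0(x)+o(1)\Big)\eps^a .
\]
To bound the error term we use $|\bar h_0|\le C$, restrict by symmetry to $|\eta|\le|\xi|$, and integrate in $\eta$ using $\bar K1=1$. This leaves $\int_Bo(|\xi|^a)\,d\bar m$, which is $o(\eps^a)$ by scaling and dominated convergence, because $a<n$. The claim follows from $\inf A_0>0$.

\smallskip
(iv) For $j=0$, the identity $\int\bar h_0\,d\bar m=0$ gives $\int h_0\,dm=O(\eps^n)$. Let $j\ge1$. For a center $\xi$ near $x$,
\[
\eps\,\lambda_x(\eta)\,U_{\xi,\eps}(\eta)^{-2/a}=\eps^2\frac{\lambda_x(\eta)}{\lambda_\xi(\eta)}+\frac{\sigma_x(\xi,\eta)}{\lambda_x(\xi)} .
\]
Let $\alpha_j$ and $\beta_j$ be the $\xi_j$-derivatives at $\xi=0$ of $\lambda_x/\lambda_\xi$ and $\sigma_x(\xi,\cdot)$. Since $d\lambda_x(x)=0$,
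\[
w_j:=\partial_{x_j}\log U=-\frac a2\,\frac{\eps^2\alpha_j+\beta_j}{\eps^2+\rho_x^2},\qquad h_j=\eps\,(h_0w_j+\eps\partial_\eps w_j).
\]
Differentiating $\lambda_\xi(\xi)=1$ gives $\alpha_j(0)=0$. By Appendix \ref{appA}, the smooth function $\sigma_x-|\xi-\eta|^2$ is $O(r^4)$, so $\beta_j=-2\eta_j+O(|\eta|^3)$. Hence $h_j$ is bounded on $M$, and
\[
h_j=\bar h_j+O(\eps|\eta|)\quad\text{on }B .
\]
As $\bar h_j$ is odd, $\int h_j\,dm=O(\eps^2)$. This suffices if $n\le4$, since then $b<2$.

If $n\ge5$, then $\beta_j=-2\eta_j$ on $B$. Moreover, $\lambda_x/\lambda_\xi$ is the reciprocal of a M\"obius factor. So it has the form $k(1-2e\cdot\eta+|e|^2|\eta|^2)$, where $k$ and $e$ are smooth in $\xi$ and $e=0$ at $\xi=0$. Thus $\alpha_j$ is affine in $\eta$, and it is linear because $\alpha_j(0)=0$. Therefore $h_j$ itself is odd on $B$, and $\int h_j\,dm=O(\eps^n)$.\qed

\end{document}
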